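\documentclass[11pt]{article}

\usepackage[letterpaper,left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem*{hittingrestatement}{Theorem~\ref{thm:hitting}}
\newtheorem*{mainrestatement}{Theorem~\ref{thm:main}}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\bJ}{\mathbf J}

\title{A short proof of the separator theorem\\ for $K_h$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Alon--Seymour--Thomas conjecture asserts that $O(h\sqrt n)$ vertices
suffice for a balanced separator in an $n$-vertex graph with no $K_h$ minor.
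It was recently proved by Lin~\cite{lin} and, independently, by Conroy, Le
and Spalding-Jamieson~\cite{cls}. Both proofs construct a short walk in an
expander by optimal transport. We give a short self-contained proof that uses
no transport, duality or flows. Instead, we differentiate the expected size of
a smallest tree meeting a random subfamily of the target sets. The proof also
lowers Lin's bound from $14h\sqrt n$ to $4h\sqrt n$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

We consider finite simple graphs. A graph is \emph{$K_h$-minor-free} if the
complete graph on $h$ vertices is not a minor of it. A set $S$ of vertices of
an $n$-vertex graph $G$ is a \emph{balanced separator} if no component of
$G-S$ has more than $2n/3$ vertices.

Balanced separators of size $O(\sqrt n)$ were found for planar graphs by
Lipton and Tarjan~\cite{lt} in 1979, and for graphs of bounded genus by
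Gilbert, Hutchinson and Tarjan~\cite{ght} in 1984. In 1990, Alon, Seymour and
Thomas~\cite{ast} obtained the bound $O(h^{3/2}\sqrt n)$ for $K_h$-minor-free
graphs. They proposed the following improvement, whose order of magnitude is
attained by cubic expanders.

\begin{conjecture}[Alon--Seymour--Thomas~\cite{ast}]\label{conj:ast}
For some absolute constant $C$ and all $h\geq3$, each $K_h$-minor-free graph
with $n$ vertices admits a balanced separator with at most $Ch\sqrt n$
vertices.
\end{conjecture}

Earlier progress includes the bounds $O(h\sqrt{n\log n})$ of Plotkin, Rao and
Smith~\cite{prs} and $O(h\sqrt{n\log h})$ of Le~\cite{le}. The approach of
Kawarabayashi and Reed~\cite{kr} gives $O(h\sqrt n+f(h))$ for a rapidly
growing function $f$; see~\cite{le} for a discussion and further references.

Conjecture~\ref{conj:ast} was settled in 2026. Lin~\cite[Theorem~1.2]{lin}
proved it with $C=14$. Independently, Conroy, Le and
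Spalding-Jamieson~\cite[Theorem~1]{cls} proved the bound $16h\sqrt n$, with
$3n/4$ in place of $2n/3$. We give a simpler proof, with $C=4$.

\begin{theorem}\label{thm:main}
For every integer $h\geq3$, each $K_h$-minor-free graph $G$ with $n$ vertices
has a balanced separator of size at most $4h\sqrt n$.
\end{theorem}

For a graph $H$ and $X\subseteq V(H)$, let $\partial_HX$ be the set of
vertices \emph{of $X$} that have a neighbor in $V(H)\setminus X$. For a real
number $\ell>0$, call $H$ \emph{$\ell$-expanding} if
\[
  |X|\leq\ell\,|\partial_HX|
  \qquad\text{for all $X\subseteq V(H)$ with $|X|\leq|V(H)|/2$.}
\]
Such a graph is connected, since otherwise a smallest component would violate
the condition. As in~\cite{lin,cls}, the main step is to connect several large
sets in an expander.

\begin{theorem}\label{thm:hitting}
Let $H$ be an $\ell$-expanding graph with $N\geq1$ vertices, and let $h\geq1$
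and $0\leq k\leq h$ be integers. If $A_1,\ldots,A_k\subseteq V(H)$ each have at
least $N/h$ vertices, then some tree in $H$ with at most
$\sqrt2\,\pi h\ell$ edges meets all of them.
\end{theorem}

The sets may overlap. Apart from the constant and the form of the expansion
hypothesis, this statement is due to Lin~\cite[Theorem~1.3]{lin} and to
Conroy, Le and Spalding-Jamieson~\cite[Theorem~2]{cls}. Its ancestor is the
connecting tree lemma of Alon, Seymour and Thomas~\cite[(2.1)]{ast}.

The two known proofs of it follow the same plan. For each nonempty proper
subset $J$ of the labels, they take an optimal transport plan from the sets
with labels in $J$ to the remaining sets. They bound its cost, on average over
all $J$ of a given size, by Kantorovich--Rubinstein duality and a variance
bound for Lipschitz functions. They then join the plans into a flow on a
layered graph~\cite{lin} or a randomized walk~\cite{cls}, and verify that the
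distributions at consecutive steps match.

We keep the variance bound and the idea of a second-moment estimate over sets
of labels, but we construct no walk. The new point is to apply the variance
bound directly to the quantity we want to estimate: the size of a smallest
tree that contains a vertex $v$ and meets $A_i$ for all $i\in J$. This is a
Lipschitz function of $v$, and for $v\in A_i$ it does not depend on whether
$i\in J$. When the labels in $J$ are sampled independently, these two facts
give Theorem~\ref{thm:hitting} after one application of the Cauchy--Schwarz
inequality.

The deduction of Theorem~\ref{thm:main} uses the same three operations
as~\cite{lin,cls}, which come from~\cite{ast,prs,le}. We shorten it by making
one extremal choice, as Alon, Seymour and Thomas did, and by using the inner
boundary $\partial_HX$. Each operation then deletes at most half of the
current vertex set, so there is no need to pass to a largest component or to
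analyze a final step separately.

The variance bound is proved in Section~\ref{sec:preliminaries},
Theorem~\ref{thm:hitting} in Section~\ref{sec:hitting}, and
Theorem~\ref{thm:main} in Section~\ref{sec:separator}. The proofs do not rely
on any of the cited results.

\section{Preliminaries}\label{sec:preliminaries}

Write $[k]:=\{1,\ldots,k\}$, and write $G[U]$ for the subgraph of $G$ induced
by $U$. If $H$ is an induced subgraph of $G$ and $W\subseteq V(G)$, then
$N_H(W)$ is the set of vertices of $V(H)\setminus W$ adjacent in $G$ to a
vertex of $W$.

A \emph{clique model} is a possibly empty family of pairwise disjoint nonempty
vertex sets, such that each set induces a connected subgraph and every two are
joined by an edge. In a $K_h$-minor-free graph, a clique model has at most
$h-1$ members.

Let $H$ have $N\geq1$ vertices. A function $f:V(H)\to\mathbb Z$ is
\emph{Lipschitz} if $|f(u)-f(v)|\leq1$ for every edge $uv$. Its \emph{median}
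is its $\lceil N/2\rceil$th smallest value, counted with multiplicity. Thus
$f$ is above its median on at most $N/2$ vertices, and below it on at most
$N/2$ vertices.

Bounds of the following kind go back to Alon and Milman~\cite{am} and to
Bobkov, Houdr\'e and Tetali~\cite{bht}; see also~\cite[Lemma~2.1]{lin}.

\begin{lemma}\label{lem:variance}
Let $H$ be an $\ell$-expanding graph with $N\geq1$ vertices, and let
$f:V(H)\to\mathbb Z$ be Lipschitz with median $m$. Then
$\sum_v(f(v)-m)^2\leq2\ell^2N$.
\end{lemma}

\begin{proof}
Put $g:=|f-m|$, and let $t\geq1$ be an integer. The sets $\{f\geq m+t\}$ and
$\{f\leq m-t\}$ have at most $N/2$ vertices each, and their inner boundaries
lie in $\{f=m+t\}$ and $\{f=m-t\}$, respectively. Hence
$|\{g\geq t\}|\leq\ell\,|\{g=t\}|$. Summing over $t$ gives
$\sum_vg(v)\leq\ell N$. Therefore
\[
  \sum_vg(v)^2=\sum_{t\geq1}(2t-1)\,|\{g\geq t\}|
  \leq2\ell\sum_{t\geq1}t\,|\{g=t\}|
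  =2\ell\sum_vg(v)\leq2\ell^2N.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:hitting}}\label{sec:hitting}

We recall the statement.

\begin{hittingrestatement}
Let $H$ be an $\ell$-expanding graph with $N\geq1$ vertices, and let $h\geq1$
and $0\leq k\leq h$ be integers. If $A_1,\ldots,A_k\subseteq V(H)$ each have at
least $N/h$ vertices, then some tree in $H$ with at most
$\sqrt2\,\pi h\ell$ edges meets all of them.
\end{hittingrestatement}

\noindent\textit{Proof overview.}
We add the target sets at random and follow the median cost of connecting a
vertex to those added so far. Adding $A_i$ costs the vertices of $A_i$
nothing. So if the median jumps, then $A_i$ is far from the median either
before or after the jump. By Lemma~\ref{lem:variance}, this is rare.

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
For $J\subseteq[k]$ and $v\in V(H)$, let $f_J(v)$ be the least number of edges
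in a tree of $H$ that contains $v$ and meets $A_i$ for every $i\in J$. This is
finite because $H$ is connected. The function $f_J$ is Lipschitz, since a tree
containing $v$ can be extended to any neighbor of $v$ with at most one edge.
Let $m(J)$ be the median of $f_J$. Then $m(\varnothing)=0$, and it suffices to
show that $m([k])\leq\sqrt2\,\pi h\ell$.

For $p\in[0,1]$, let $\bJ$ contain each $i\in[k]$ independently with
probability $p$, and put
\[
  \varphi(p):=\E\,m(\bJ)=\sum_{J\subseteq[k]}p^{|J|}(1-p)^{k-|J|}\,m(J).
\]
Thus $\varphi(0)=0$ and $\varphi(1)=m([k])$. Fix $p\in(0,1)$. The random
variables $\xi_i:=\mathbf 1_{\{i\in\bJ\}}-p$ are independent, with mean $0$ and
variance $p(1-p)$. Differentiating term by term gives
\begin{equation}\label{eq:derivative}
  p(1-p)\,\varphi'(p)=\E\bigl[m(\bJ)\,(|\bJ|-pk)\bigr]
  =\E\Bigl[m(\bJ)\sum_{i=1}^k\xi_i\Bigr].
\end{equation}

Spread each $\xi_i$ evenly over $A_i$ by setting
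\[
  Y(v):=\sum_{i:\,v\in A_i}\frac{\xi_i}{|A_i|}\qquad(v\in V(H)).
\]
Then $\sum_vY(v)=\sum_i\xi_i$ and, by independence,
\begin{equation}\label{eq:second-moment}
  \E\sum_vY(v)^2=\sum_v\sum_{i:\,v\in A_i}\frac{p(1-p)}{|A_i|^2}
  =\sum_{i=1}^k\frac{p(1-p)}{|A_i|}\leq p(1-p)\,\frac{h^2}{N}.
\end{equation}

A tree containing $v$ automatically meets every $A_i$ that contains $v$. So
$f_{\bJ}(v)$ is determined by the $\xi_i$ with $v\notin A_i$, whereas $Y(v)$
is determined by the other $\xi_i$ and has mean $0$. Hence
$\E[f_{\bJ}(v)Y(v)]=0$ for every $v$. Subtracting these terms
from~\eqref{eq:derivative}, and then using the Cauchy--Schwarz inequality,
Lemma~\ref{lem:variance} and~\eqref{eq:second-moment}, we get
\begin{align*}
  p(1-p)\,\varphi'(p)
  &=\E\sum_v\bigl(m(\bJ)-f_{\bJ}(v)\bigr)Y(v)\\
  &\leq\Bigl(\E\sum_v\bigl(m(\bJ)-f_{\bJ}(v)\bigr)^2\Bigr)^{1/2}
       \Bigl(\E\sum_vY(v)^2\Bigr)^{1/2}\\
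  &\leq\sqrt2\,h\ell\,\sqrt{p(1-p)}.
\end{align*}
Consequently,
\[
  m([k])=\int_0^1\varphi'(p)\,dp
  \leq\sqrt2\,h\ell\int_0^1\frac{dp}{\sqrt{p(1-p)}}
  =\sqrt2\,\pi h\ell.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:separator}

The two claims and the last step below correspond to the three operations
of~\cite{lin,cls}: removing a set with a small boundary, enlarging a member of
a clique model, and adding a new member. We again recall the statement.

\begin{mainrestatement}
For every integer $h\geq3$, each $K_h$-minor-free graph $G$ with $n$ vertices
has a balanced separator of size at most $4h\sqrt n$.
\end{mainrestatement}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\sqrt n>4h$, since otherwise $V(G)$ is a suitable
separator. Put
\[
  \ell:=\frac{\sqrt n}{3h},\qquad \rho:=\frac{\sqrt n}{2h}.
\]
Note that $\rho>1$ and $2\sqrt n<n/3$.

Call a pair $(U,\cK)$ \emph{good} if $U\subseteq V(G)$, $|U|\geq n/3$, $\cK$
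is a clique model in $G-U$, and
\begin{enumerate}
\item[(i)] each member of $\cK$ contains at most $2\sqrt n$ vertices of
$N_G(U)$;
\item[(ii)] at most $(n-|U|)/\ell$ vertices of $N_G(U)$ lie in no member of
$\cK$.
\end{enumerate}
The pair $(V(G),\varnothing)$ is good. Choose a good pair $(U,\cK)$ with $|U|$
minimum, and put $H:=G[U]$. A member of $\cK$ with no neighbor in $U$ contains
no vertex of $N_G(U)$ and can be discarded. So we may assume that
$N_H(C)\neq\varnothing$ for all $C\in\cK$. Since $|\cK|\leq h-1$,
\[
  |N_G(U)|\leq2(h-1)\sqrt n+\frac{2n}{3\ell}<4h\sqrt n.
\]
Every component of $G-N_G(U)$ lies in $U$ or in $V(G)\setminus U$, and the
latter set has at most $2n/3$ vertices. Thus $N_G(U)$ is the required
separator if $|U|\leq2n/3$.

Suppose, then, that $|U|>2n/3$. If $X\subseteq U$ is nonempty and
$|X|\leq|U|/2$, then
\begin{equation}\label{eq:shrink}
  n/3<|U\setminus X|<|U|
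  \qquad\text{and}\qquad
  N_G(U\setminus X)\subseteq N_G(U)\cup\partial_HX.
\end{equation}
So when $U$ is replaced by $U\setminus X$, every unchanged member of $\cK$
still satisfies~(i), being disjoint from $X$, and only vertices of
$\partial_HX$ can be added to the count in~(ii). By the minimality of $|U|$,
no pair $(U\setminus X,\cK')$ is good.

\begin{claim}\label{clm:expanding}
The graph $H$ is $\ell$-expanding.
\end{claim}

\begin{proof}
Otherwise some nonempty $X\subseteq U$ has $|X|\leq|U|/2$ and
$|\partial_HX|<|X|/\ell$. On passing to $U\setminus X$, the count in~(ii)
grows by at most $|\partial_HX|$, while its allowed bound grows by $|X|/\ell$.
Hence $(U\setminus X,\cK)$ is good, a contradiction.
\end{proof}

For $C\in\cK$, let $A_C$ be the set of vertices of $H$ at distance at most
$\rho$ from $N_H(C)$, with distances measured in $H$.

\begin{claim}\label{clm:large}
For every $C\in\cK$, we have $|A_C|\geq|U|/h$.
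\end{claim}

\begin{proof}
Suppose that $|A_C|<|U|/h$, so that $|A_C|<n/h=2\rho\sqrt n$. Let $L_j$ be the
set of vertices of $H$ at distance exactly $j$ from $N_H(C)$. The set $A_C$ is
the disjoint union of the $\lfloor\rho\rfloor+1>\rho$ sets $L_j$ with
$0\leq j\leq\rho$, so one of them has $|L_j|\leq2\sqrt n$. Put
$X:=L_0\cup\cdots\cup L_j$. Then $X$ is nonempty, $|X|\leq|A_C|\leq|U|/2$, and
$\partial_HX\subseteq L_j$.

The graph $G[C\cup X]$ is connected, so replacing $C$ by $C\cup X$ gives a
clique model $\cK'$ in $G-(U\setminus X)$. As $N_H(C)=L_0\subseteq X$, no
vertex of $C$ has a neighbor in $U\setminus X$. Hence $C\cup X$ meets
$N_G(U\setminus X)$ only in $\partial_HX$, and it satisfies~(i). The count
in~(ii) does not grow, because $\partial_HX$ lies in a member of $\cK'$. Thus
$(U\setminus X,\cK')$ is good, a contradiction.
\end{proof}

By the two claims, Theorem~\ref{thm:hitting} applies to $H$ and the sets
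$A_C$. It gives a tree in $H$ that meets every $A_C$ and has at most
$\sqrt2\,\pi h\ell<\frac32\sqrt n$ edges, since $\sqrt2\,\pi<\frac92$. For
each $C\in\cK$, join this tree to $N_H(C)$ by a path in $H$ with at most
$\rho$ edges. Let $T$ be the vertex set of the resulting connected subgraph.
Then
\[
  |T|\leq1+\tfrac32\sqrt n+(h-1)\rho
  \leq\tfrac32\sqrt n+h\rho=2\sqrt n<\frac{|U|}2,
\]
so~\eqref{eq:shrink} holds with $X=T$. Since $T$ meets every $N_H(C)$, the
family $\cK\cup\{T\}$ is a clique model in $G-(U\setminus T)$. The new member
satisfies~(i) because $|T|\leq2\sqrt n$, and the count in~(ii) does not grow
because $\partial_HT\subseteq T$. Thus $(U\setminus T,\cK\cup\{T\})$ is good.
This contradiction shows that $|U|\leq2n/3$ and completes the proof.
\end{proof}

\section{Acknowledgments}

This note builds on the work of Lin~\cite{lin} and of Conroy, Le and
Spalding-Jamieson~\cite{cls}. Section~\ref{sec:hitting} can be read as a dual
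form of their argument, with the explicit functions $f_J$ in place of the
Kantorovich potentials. The integral that produces $\pi$ also appears
in~\cite{cls}, and the bookkeeping in conditions (i) and (ii) is essentially
theirs.

The other tools are standard. The functions $f_J$ are a version, for target
sets, of the table in the Steiner tree algorithm of Dreyfus and
Wagner~\cite{dw}. Identity~\eqref{eq:derivative} is the covariance form of the
Margulis--Russo formula, and estimating it by Cauchy--Schwarz is familiar from
percolation theory; see~\cite[Chapter~2]{grimmett}. Ivanisvili, van Handel and
Volberg~\cite{ivv} use a similar interpolation through biased product measures
in their solution of Enflo's problem.

\end{document}
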